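\documentclass[twoside]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.6cm]{geometry}

\begin{document}
\title{Hadronisation Corrections for Jets Beyond the Milan Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hadronisation correction to the $p_t$ of a jet of small radius $R$ is usually written as a $1/R$ term times an algorithm-dependent constant, the Milan factor. We extend this description by one perturbative emission. For the $k_t$, Cambridge/Aachen and anti-$k_t$ algorithms we obtain in closed form, with a single non-perturbative gluon, the logarithmic dependence of the $1/R$ term on $p_tR$. In all three cases it differs from that of event shapes. For SISCone we show that no Milan factor exists. Its leading correction at this order is a fractional power, $\alpha_s\sqrt{\Lambda p_t/R}$, whose magnitude is bounded but not fixed by the $1/Q$ corrections to event shapes.
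\end{abstract}

\section{Introduction}

Precise use of jets at the LHC requires control of the momentum that a jet loses in hadronisation. Because jet spectra fall steeply, a small loss affects extractions of $\alpha_s$ and of parton distributions. One therefore needs its dependence on the jet radius $R$, on the transverse momentum $p_t$ and on the jet algorithm.

Dasgupta, Magnea and Salam \cite{DMS} found, in the Dokshitzer--Webber model \cite{DW}, that the loss behaves as $1/R$ and is independent of $p_t$. Its normalisation was then studied at two loops. For the anti-$k_t$ algorithm \cite{antikt} it involves the Milan factor of event shapes \cite{DLMS}, $\mathcal M=1.49$ for $n_f=3$. For the $k_t$ algorithm \cite{kt,ES} Dasgupta and Delenda obtained $\mathcal M_{k_t}=1.01$ \cite{DD,DDproc}. Hounat \cite{Hounat} confirmed this and computed the factor for Cambridge/Aachen (C/A) \cite{CA} numerically. To our knowledge the case of SISCone \cite{SISCone}, raised in Ref.~\cite{DDproc}, has remained open. Separately, Dasgupta and Hounat \cite{DH} showed that perturbative radiation gives event-shape power corrections an anomalous dimension. It has since been derived analytically and resummed for observables that are linear in soft momenta \cite{FC,CL}.

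Jet algorithms are not linear, so these last results do not tell us how the $1/R$ term depends on $p_t$. Here we compute that dependence for the three recombination algorithms, at first order in the perturbative coupling. We then treat SISCone and find that its leading correction is not of the form $\Lambda/R$.

\section{The single-gluon result}

Consider the hardest jet produced by a parton $J$ with colour factor $C_J$, at small $R$ and with four-momentum recombination. We describe each particle by its transverse momentum $\omega$ with respect to the beam and its position $\vec\theta$ in the rapidity--azimuth plane. The hard scale is $Q=p_tR$, and $\Lambda$ denotes a hadronic scale.

In the model of Ref.~\cite{DW}, a dipole with colour weight $C$ emits a non-perturbative gluon, or gluer, with probability
\begin{equation}\label{eq:gluer}
dn=\frac{2C}{\pi}\,\delta\alpha_s(\kappa)\,\frac{d\kappa}{\kappa}\,d\eta\,\frac{d\phi}{2\pi}.
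\end{equation}
Here $\kappa$, $\eta$ and $\phi$ are defined with respect to the dipole, and $\delta\alpha_s$ is the modification of the coupling below a matching scale $\mu_I$. We shall need the moments
\begin{equation}
\mathcal A_p=\frac1\pi\int_0^{\mu_I}\frac{d\kappa}{\kappa}\,\kappa^p\,\delta\alpha_s(\kappa).
\end{equation}
When perturbative gluons are present we assume, as in Refs.~\cite{Caola,DH,FC}, that every colour dipole emits according to Eq.~\eqref{eq:gluer}.

Let $\mathcal E(R)$ be the total $\omega$ that a configuration of soft particles leaves outside the jet, with angles measured from $J$. Soft emission is invariant under the boost $\vec\theta_i\to b\,\vec\theta_i$, $\omega_i\to\omega_i/b$, which turns $\mathcal E(R)$ into $\mathcal E(R/b)/b$. The integral over the overall rapidity is therefore
\begin{equation}\label{eq:trigger}
\int\frac{db}{b}\,\frac{\mathcal E(R/b)}{b}=\frac{\Omega}{R},\qquad \Omega=\int_0^\infty dR'\,\mathcal E(R').
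\end{equation}
For one gluer $\Omega=\omega\theta=\kappa$ in every algorithm, and we recover the result of Ref.~\cite{DMS},
\begin{equation}\label{eq:LO}
\langle\delta p_t\rangle^h=-\frac{2C_J\mathcal A_1}{R}.
\end{equation}

The Milan factors correct this result for the decay of the gluer, treating all particles other than $J$ as infinitely soft. They leave out the clustering of the gluer with an independently emitted perturbative gluon. They also leave out the motion of the jet axis when a particle enters or leaves the jet. Both effects turn out to matter.

\section{Non-perturbative effects and clustering}

We now add a soft perturbative gluon $1$, with $\kappa\ll k_{t1}\ll Q$, and label the gluer $2$. The gluon is emitted with probability $2C_J\,dt\,d^2\theta_1/(2\pi\theta_1^2)$, where
\begin{equation}
t(\mu)=\int_\mu^Q\frac{dk_{t1}}{k_{t1}}\frac{\alpha_s(k_{t1})}{\pi}.
\end{equation}
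The gluer sees three dipoles: $J$ with the rest of the event, $J$ with $1$, and $1$ with the rest of the event. Their weights are $C_J-C_A/2$, $C_A/2$ and $C_A/2$, and $\kappa/\omega_2$ equals $\theta_2$, $\theta_2\theta_{12}/\theta_1$ and $\theta_{12}$ respectively. In each case $d\eta\,d\phi=(\omega_2/\kappa)^2d^2\theta_2$. Summing Eq.~\eqref{eq:gluer} over the dipoles gives
\begin{equation}\label{eq:W}
\int\omega_2\,dn=2\mathcal A_1\frac{d^2\theta_2}{2\pi\theta_2^3}\,W,\qquad
W=C_J+\frac{C_A}{2}\left(\frac{1+r^3}{D^3}-1\right).
\end{equation}
Here $r=\theta_1/\theta_2$ and $D=\theta_{12}/\theta_2=\sqrt{1-2rc+r^2}$, where $c=\cos\varphi$ and $\varphi$ is the angle between $\vec\theta_1$ and $\vec\theta_2$.

Write $\Omega=\omega_1\theta_1+\omega_2\theta_2\,\rho$ to first order in $\omega_2$. After subtracting the virtual terms we have
\begin{equation}\label{eq:gamma}
\langle\delta p_t\rangle^h=-\frac{2C_J\mathcal A_1}{R}\,\bigl[1+\gamma\,t(\mu_I)\bigr],\qquad
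\gamma=2\int\frac{dr}{r}\frac{d\varphi}{2\pi}\,(W\rho-C_J).
\end{equation}
A rigid cone around $J$ has $\rho=1$. This is a linear observable, for which recoil against the gluer removes the power singularity at $D=0$ and \cite{DH,FC}
\begin{equation}\label{eq:gamma0}
\gamma_0=-4(1-\ln2)\,C_A=-1.227\,C_A .
\end{equation}
This value provides a check on our normalisation. Analytic continuation in the power of $D$ gives
\[
\int\frac{dr}{r}\frac{d\varphi}{2\pi}\frac{r^{2\epsilon}}{D^3}=\frac1{2\epsilon}-2(1-\ln2)+\mathcal O(\epsilon).
\]
The $r^3$ term in $W$ gives the same under $r\to1/r$, the poles cancel against the $-1$, and Eq.~\eqref{eq:gamma0} follows.

What remains is the integral of $W(\rho-1)$. It compares two jet definitions on the same final state, is already of first order in $\omega_2$, and converges at $D=0$. It is therefore independent of the treatment of recoil.

In the $k_t$ algorithm the gluer merges first with gluon $1$ if $\theta_{12}<\theta_2$ and $\theta_{12}<R'$. In the C/A algorithm one also needs $\theta_{12}<\theta_1$. If the conditions on $\theta_1$ and $\theta_2$ fail, the result is that of the rigid cone. If they hold, then for $R'<\theta_{12}$ the gluer is lost, and gluon $1$ is lost if $\theta_1>R'$. For $R'>\theta_{12}$ both are lost if their centroid, at distance $\theta_k$ from $J$, is outside the jet. Hence
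\begin{equation}
\Omega=\omega_1\min(\theta_1,\theta_{12})+\omega_2\theta_{12}+(\omega_1+\omega_2)\max(\theta_k-\theta_{12},0).
\end{equation}
Since $(\omega_1+\omega_2)\theta_k=\omega_1\theta_1+c\,\omega_2\theta_2+\mathcal O(\omega_2^2)$, there are two regions. For $\varphi>0$ they are
\begin{align*}
&\text{region 1 ($k_t$ and C/A):}&&\rho=c,&&\tfrac1{2c}<r<2c,&&\varphi<\pi/3,\\
&\text{region 2 ($k_t$ only):}&&\rho=D,&&r<\min\bigl(2c,\tfrac1{2c}\bigr),&&\varphi<\pi/2.
\end{align*}
The value $\rho=c$ includes the deflection of gluon $1$ across the jet boundary. The same geometry underlies the passive areas and back-reaction of Ref.~\cite{areas}, where the soft background is uniform.

Region $a$ adds $\frac2\pi C_JI_a+\frac1\pi C_A(K_a-I_a)$ to $\gamma$, where $I_a=\int i_a\,d\varphi$, $K_a=\int k_a\,d\varphi$ and
\[
i_a=\int\frac{dr}{r}(\rho-1),\qquad k_a=\int\frac{dr}{r}\frac{1+r^3}{D^3}(\rho-1).
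\]
The radial integrals are elementary. For $\varphi<\pi/3$,
\begin{align*}
i_1&=-2(1-c)\ln2c,\qquad k_1=-2(1-c)\ln\frac{c}{1-c}-2(1-2c)^2,\\
i_2&=\frac1{2c}-1-c\ln\frac{1+c}{c}-\ln\frac{1+c}{4c},\\
k_2&=(1-2c)\ln2c+\varphi\,(2c-1)\cot\frac\varphi2+\frac1{2c}-4c+2-\ln4 .
\end{align*}
For $\pi/3<\varphi<\pi/2$,
\begin{align*}
i_2&=-c\ln\frac{1+c}{1-c}-\ln(1-c^2),\\
k_2&=(\pi-2\varphi)(2c-1)\cot\frac\varphi2+6c-\frac{2c}{1-c}+2\ln(1-c).
\end{align*}
In the azimuthal integrals we integrate by parts the terms containing $c\ln(\cdots)$ or $\cot(\varphi/2)$. All remaining logarithms reduce to the Clausen function $\mathrm{Cl}_2(\varphi)=-\int_0^\varphi\ln(2\sin\frac y2)\,dy$, for which $\mathrm{Cl}_2(2\pi/3)=\frac23\mathrm{Cl}_2(\pi/3)$. In terms of
\[
V=\mathrm{Cl}_2(\pi/3)=1.01494,\qquad G=\mathrm{Cl}_2(\pi/2)=0.91597,\qquad \ell=\ln(2+\sqrt3)=1.31696,
\]
we find
\begin{align*}
I_1&=2\ell-\sqrt3-V,& K_1&=2\ell+3\sqrt3-5V-\tfrac43\pi,\\
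I_2&=\tfrac32(\ell-V)-\pi(1-\ln2),& K_2&=\tfrac{21}2V-8G+12-9\sqrt3-\tfrac32\ell+\pi(1-\ln2).
\end{align*}
The coefficients in Eq.~\eqref{eq:gamma} are therefore
\begin{align}
\gamma_{\rm C/A}&=\gamma_0+\frac{2C_J}{\pi}\bigl(2\ell-\sqrt3-V\bigr)+\frac{4C_A}{\pi}\Bigl(\sqrt3-V-\frac\pi3\Bigr)\nonumber\\
&=-0.072\,C_J-1.648\,C_A,\label{eq:CA}\\[4pt]
\gamma_{k_t}&=\gamma_0+\frac{C_J}{\pi}\bigl(7\ell-2\sqrt3-5V-2\pi(1-\ln2)\bigr)\nonumber\\
&\quad+\frac{C_A}{\pi}\Bigl(8(V-G)+12-5\sqrt3-3\ell+\frac{2\pi}3-2\pi\ln2\Bigr)\nonumber\\
&=-0.397\,C_J-1.890\,C_A.\label{eq:kt}
\end{align}
The $C_J$ terms have no counterpart for event shapes. They break the Casimir scaling between quark and gluon jets.

The anti-$k_t$ algorithm has $\rho=1$ at generic angles, but it receives a contribution from another region. Let $x=\omega_1/p_t$ and $\varepsilon=xR$. Gluon $1$ lies within $\varepsilon$ of the jet boundary with a probability of order $x$. A gluer at a distance $\varepsilon$ from it carries $\omega_2\sim\kappa/(xR)$. The product is not suppressed by $x$, so the motion of the axis cannot be ignored. This region is harmless for $k_t$ and C/A, where a collinear pair always merges first.

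In the anti-$k_t$ algorithm the pair merges first only if $\theta_{12}<\varepsilon$. The result then agrees with the rigid cone to first order in $\theta_{12}$. If $\theta_{12}>\varepsilon$, the jet first absorbs the nearer particle $i$ and its axis moves towards the pair by $R\,\omega_i/p_t$. Put $u=\theta_2-\theta_1=\theta_{12}\cos\psi$. For $u>0$ the gluer is then kept over an extra range $\min(u,\varepsilon)$ of $\theta_1$. For $u<0$ gluon $1$ is kept over an extra range $R\,\omega_2/p_t=\varepsilon\,\omega_2/\omega_1$. Thus
\[
\Omega-\Omega_{\rm rigid}=-\omega_2\bigl[\min(u,\varepsilon)\,\Theta(u)+\varepsilon\,\Theta(-u)\bigr]\Theta(\theta_{12}-\varepsilon).
\]
Near gluon $1$, Eq.~\eqref{eq:W} reduces to $2C_A\mathcal A_1\,d^2\theta_{12}/(2\pi\theta_{12}^3)$, and the integral we need is
\begin{align*}
\int_\varepsilon^\infty\frac{d\theta_{12}}{\theta_{12}^2}\int\frac{d\psi}{2\pi}\bigl[\min(u,\varepsilon)\Theta(u)+\varepsilon\Theta(-u)\bigr]
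&=\frac1\pi\int_0^{\pi/2}\!d\psi\,\cos\psi\,(1-\ln\cos\psi)+\frac12\\
&=\frac{2-\ln2}{\pi}+\frac12 .
\end{align*}
This holds when $\omega_2\ll\omega_1$ at $\theta_{12}\sim\varepsilon$, that is for $k_{t1}\gg\sqrt{\kappa Q}$. Below that scale the requirement $\theta_{12}\gtrsim\kappa/\omega_1$ suppresses the effect by $k_{t1}^2/(\kappa Q)$. We obtain
\begin{equation}\label{eq:akt}
\langle\delta p_t\rangle^h_{\text{anti-}k_t}=-\frac{2C_J\mathcal A_1}{R}\left[1+\gamma_0\,t(\mu_I)-\Bigl(1+\frac{4-2\ln2}{\pi}\Bigr)C_A\,t\bigl(\sqrt{\mu_IQ}\bigr)\right].
\end{equation}
The last coefficient is $1.832\,C_A$. Thus even the anti-$k_t$ algorithm, which shares the Milan factor of event shapes, does not share their scale dependence.

\section{Non-perturbative effects and cone stability}

SISCone first finds all stable cones, meaning those centred on the centroid of their contents. Two overlapping cones are merged if they share more than a fraction $f$ of the momentum of the softer one. Otherwise each shared particle goes to the nearer axis. We take $\frac12\le f<1$, which covers the usual choices.

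We begin by attempting the calculation of Ref.~\cite{DD}, in which a soft gluon of mass $m$ decays and the jet axis is fixed. By Eq.~(3.17) of that paper, the difference from the rigid-cone Milan factor is
\begin{equation}\label{eq:milan}
\mathcal M_{\rm SIS}-\mathcal M=\frac{1}{2\beta_0}\int dk_t^2\,dz\,\frac{d\psi}{2\pi}\;m^2\frac{M^2}{2!}\;\frac{\Omega-\Omega_{\rm rigid}}{m},
\end{equation}
where $\beta_0=\frac{11}3C_A-\frac23n_f$ and $M^2$ is the decay matrix element of Ref.~\cite{DLMS}. The decay products have momentum fractions $z$ and $\bar z=1-z$, and $\psi$ is the azimuth of the decay. For $k_t\gg m$ they are collinear, and $m^2M^2/2!\to P/k_t^2$ with the polarised splitting function
\[
P=2C_A\Bigl(\frac1{z\bar z}-2+2z\bar z\cos^2\psi\Bigr)+n_f\bigl(1-4z\bar z\cos^2\psi\bigr)\ge0 .
\]

Let parton $1$, with fraction $z$, be the one nearer to $J$. SISCone differs from the rigid cone only for $\theta_1<R'<\theta_k$, an interval of length $\bar z\,\theta_{12}|\cos\psi|$. There the cones $\{J,1\}$ and $\{1,2\}$ are both stable and share a fraction $z$ of the softer one. If $z>f$ they merge and parton $2$ is gained. Otherwise they split and parton $1$ is lost. With $m=(\omega_1+\omega_2)\sqrt{z\bar z}\,\theta_{12}$ this gives
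\begin{equation}
\frac{\Omega-\Omega_{\rm rigid}}{m}=|\cos\psi|\,\sqrt{\frac{\bar z}{z}}\;\bigl[z-\Theta(z-f)\bigr],
\end{equation}
which does not decrease with $k_t$. Because $P$ is symmetric in $z\leftrightarrow\bar z$, we can fold the $z$ integral onto $z>\frac12$. The weight multiplying $P|\cos\psi|$ is then $\sqrt{\bar z/z}\,[2z-\Theta(z-f)]$, which is positive. Equation~\eqref{eq:milan} therefore diverges logarithmically at large $k_t$, and \emph{SISCone has no Milan factor}.

The divergence sends us to hard gluons, for which the axis cannot be held fixed. Consider then a perturbative splitting $J\to A+B$ at angle $\theta$, where $B$ is the softer parton and has fraction $x<\frac12$. The distance of $B$ from the common centroid is $\theta_B=(1-x)\theta$. At parton level the cone containing both partons is stable, and they form one jet, precisely when $\theta_B<R$. Just below this threshold $B$ sits at the edge of the cone.

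The fragility of this configuration was noted by Ellis and Soper \cite{ES}. The loss of the joint cone through showering and hadronisation has been studied with smearing models and event generators \cite{EHT,SISCone}. We now derive the power correction that it produces.

Let the soft particles radiated by $B$ have momenta $\omega_i$ and lie at small distances $\vartheta_i$ from $B$. Let $u_i=\vartheta_i\cos\psi_i$ be their outward displacements. On this scale the edge of a cone is a straight line $u=s$, and the cone contains the hard core of $B$ if $s>0$. It leaves out a momentum
\[
E(s)=\sum_i\omega_i\,\Theta(u_i-s).
\]
The omitted particles are at a distance $R$ from the overall centroid. By momentum conservation, the centroid of the remaining particles is therefore displaced away from $B$ by $R\,E(s)/p_t$. The cone is stable if it is centred there, that is if
\begin{equation}\label{eq:stable}
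R-\theta_B=F(s),\qquad F(s)=s+\frac{R}{p_t}E(s).
\end{equation}
The function $F$ is unbounded above and is continuous apart from downward jumps, so it takes every value above its infimum. The joint cone therefore survives if $\theta_B<R-\Delta$ and is absent if $\theta_B>R-\Delta$, where
\begin{equation}\label{eq:Delta}
\Delta=\inf_{s>0}\Bigl[s+\frac{R}{p_t}E(s)\Bigr].
\end{equation}

If the joint cone survives, it contains almost all the momentum of the separate cones around $A$ and $B$, and is merged with them. If it does not, those two cones share only soft particles and give two jets. Neither outcome depends on $f$.

The hardest jet thus loses $xp_t$ in a window of width $\Delta$ in $\theta_B$. The splitting probability is $(\alpha_s/\pi)P_{BJ}(x)\,dx\,d\theta_B/\theta_B$, so this window contributes
\begin{equation}\label{eq:window}
\langle\delta p_t\rangle^h=-\frac{\alpha_s(Q)}{\pi}\,\frac{p_t}{R}\sum_{B=q,g}h_{BJ}\,\langle\Delta\rangle_B,\qquad h_{BJ}=\int_0^{1/2}dx\,x\,P_{BJ}(x).
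\end{equation}
The leading-order splitting functions, with quarks and antiquarks summed, give
\[
h_{gq}=\tfrac{19}{24}C_F,\quad h_{qq}=\bigl(2\ln2-\tfrac76\bigr)C_F,\quad h_{gg}=\bigl(2\ln2-\tfrac{43}{96}\bigr)C_A,\quad h_{qg}=\tfrac7{96}n_f .
\]
For each $J$ their sum reproduces the coefficient of the perturbative $\ln R$ term in Ref.~\cite{DMS}, as it should.

For a single gluer, Eq.~\eqref{eq:Delta} gives $\Delta=\min\bigl(\vartheta\cos\psi,\,\kappa R/(p_t\vartheta)\bigr)$ if $\cos\psi>0$, and zero otherwise. Integrating with $d\eta=d\vartheta/\vartheta$ gives $2\sqrt{\kappa R\cos\psi/p_t}$, with equal contributions from either side of the point where the two arguments meet. The remaining integrals in Eq.~\eqref{eq:gluer} yield
\begin{equation}\label{eq:w}
\langle\Delta\rangle_B=w_B\sqrt{\frac R{p_t}},\qquad w_B=2C_B\,N\,\mathcal A_{1/2},\qquad N=\frac{\Gamma(3/4)}{\sqrt\pi\,\Gamma(5/4)}=0.763 .
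\end{equation}
Our result for SISCone is then
\begin{equation}\label{eq:SIS}
\boxed{\;\langle\delta p_t\rangle^h_{\rm SISCone}=-\frac{\alpha_s(Q)}{\pi}\,\bigl(h_{qJ}\,w_q+h_{gJ}\,w_g\bigr)\sqrt{\frac{p_t}{R}}\;}
\end{equation}
up to terms of order $\Lambda/R$ times logarithms. Relative to Eq.~\eqref{eq:LO} it is of order $\alpha_s\sqrt{Q/\Lambda}$.

The size of the neglected terms follows from power counting. The dominant gluers have $\vartheta/R\sim\omega/p_t\sim\sqrt{\Lambda/Q}$, so they are both soft and collinear to $B$. The curvature of the edge, wide-angle emission and the finite momentum of $B$ change $\Delta$ by at most $\mathcal O(\Lambda/(xp_t))$, up to logarithms. In Eq.~\eqref{eq:window} this gives $\Lambda/R$ times logarithms. The same is true of the end regions $x\lesssim\sqrt{\Lambda/Q}$ and $\frac12-x\lesssim\sqrt{\Lambda/Q}$. Away from the threshold the hard partons do not change jets, and the loss is linear in the soft momenta.

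Since $\Delta$ is not linear in the emissions, one may ask whether the square root is peculiar to a single gluer. It is not. Suppose that $B$ produces any number of soft hadrons, with arbitrary correlations. We assume only that their distribution is invariant under rotations about $B$ and boosts along it, which is the symmetry behind event-shape universality \cite{LS}. Then $E(s)$ and $E(s/b)/b$ have the same distribution as functions of $s$. Regarding Eq.~\eqref{eq:Delta} as a function of $\mu=p_t/R$ and substituting $s=bs'$, we find $\langle\Delta(\mu)\rangle=b\,\langle\Delta(b^2\mu)\rangle$. Hence
\begin{equation}\label{eq:wdef}
w_B=\sqrt\mu\;\Bigl\langle\,\inf_{s>0}\bigl[s+E(s)/\mu\bigr]\Bigr\rangle
\end{equation}
is independent of $\mu$, and Eq.~\eqref{eq:SIS} holds at any multiplicity with this definition of $w_B$.

We can also relate $w_B$ to event shapes. Let $\lambda_B$ be the mean scalar transverse momentum per unit rapidity of the same hadrons. This is the parameter that gives a shift $2\lambda_q/\sqrt{s_{e^+e^-}}$ in $1-T$ and a loss $\lambda_B/R$ from a rigid cone. We have
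\[
\langle E(s)\rangle=\lambda_B\int\frac{d\vartheta}{\vartheta^2}\frac{d\psi}{2\pi}\,\Theta(\vartheta\cos\psi-s)=\frac{\lambda_B}{\pi s}.
\]
The mean of an infimum cannot exceed the infimum of the mean. Moreover $\Delta\ge\min(u_i,R\,\omega_i/p_t)$ for every hadron with $u_i>0$. Therefore, provided $\lambda_B>0$,
\begin{equation}\label{eq:bound}
0<w_B\le2\sqrt{\lambda_B/\pi}.
\end{equation}
The upper bound is reached by an energy flow without fluctuations. At the other extreme, rare independent emissions of transverse momentum $\kappa$ give $w_B\simeq N\lambda_B/\sqrt\kappa$, which can be arbitrarily small at fixed $\lambda_B$. Thus $\lambda_B$ bounds the SISCone correction but does not determine it. Here both parameters refer to all radiation below $\mu_I$. The usual subtraction of its perturbative part is needed when combining with a fixed-order calculation.

Equation~\eqref{eq:SIS} is of first order in $\alpha_s(Q)$. Higher orders contain Sudakov logarithms, whose effect we can estimate but have not derived in full. A gluer at displacement $u$ has no effect if a perturbative emission has $u_i>u$ and $R\,\omega_i/p_t>u_i$, because the minimum of $F$ then lies at $s\ge u_i$. Put $L=\ln(R/u)$ and $T=\ln(Q/\Lambda)$. For independent emission with a one-loop coupling, the probability that no such emission occurs is $e^{-S}$, with
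\[
S=\frac{2C_B}{\beta_0}\int_0^Ldy\,\ln\frac{T-y}{T-2y}.
\]
For $L<T/2$ the gluer contributes $\Delta/R\sim e^{L-T-S}$. This is largest at $dS/dL=1$, where it equals $(\Lambda/Q)^p$ with
\[
p=\frac{C_B}{\beta_0}\ln\bigl(2e^{\beta_0/2C_B}-1\bigr).
\]
The saddle point is of the type found by Parisi and Petronzio \cite{PP}. One has $\frac12<p<1$, with $p\simeq0.60$ for $B=q$ and $p\simeq0.69$ for $B=g$ at $n_f=3$. In this approximation the correction is reduced but still falls more slowly than a linear power. Correlated emission, which we have omitted, can change these exponents.

\section{Conclusions}

We have computed hadronisation corrections to the jet $p_t$ in the presence of one perturbative emission. For the C/A, $k_t$ and anti-$k_t$ algorithms, Eqs.~\eqref{eq:CA}, \eqref{eq:kt} and \eqref{eq:akt} give the logarithmic scale dependence of the $1/R$ term in closed form. They show that its ratio to event-shape corrections is not a constant, and that for $k_t$ and C/A this ratio evolves differently for quark and gluon jets. These coefficients are single-gluer results, and we have not computed the effect of gluer decay on them. Since $\gamma t$ is of order one at LHC scales, phenomenology will require their resummation.

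For SISCone the two-loop integral that would define a Milan factor diverges. The leading correction at order $\alpha_s$ is instead Eq.~\eqref{eq:SIS}, which scales as $\sqrt{p_t/R}$. Its form follows from boost invariance alone, and Eq.~\eqref{eq:bound} bounds its size in terms of the event-shape parameter. The exponent to all orders in QCD remains to be determined.

\end{document}
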